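\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\IP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\fV}{\mathfrak V}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}

\title{Divisors of level-$\delta$ limit linear series: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
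\maketitle

\begin{abstract}
Let $X$ be a curve with two smooth components and one node. Esteves, Nigro and Rizzo attached to each level-$\delta$ limit linear series $\g$ on $X$ a scheme of divisors $\IP(\g)$. They proved that $\IP(\g)$ has the Hilbert polynomial of the diagonal of $\IP^r\times\IP^r$ if and only if $\g$ is exact, that it is then connected and Cohen--Macaulay of pure dimension $r$, and that it is the limit of the spaces of divisors along any degeneration to $\g$. We give a short, self-contained proof, valid in every characteristic. One quadratic relation yields a monomial basis for the coordinate ring of $\IP(\g)$, whether or not $\g$ is exact. When $\g$ is exact, the same relation shows that this ring is free over a polynomial ring.
\end{abstract}

\section{Introduction}

On a smooth curve, a linear series is a projective space of divisors. When the curve degenerates, one would like to recover the limit of that space from data on the limit curve. The limit linear series of Eisenbud and Harris \cite{EH} do not always suffice for this. Osserman \cite{Oss} defined finer objects for a curve $X$ with two smooth components and one node. Esteves and Osserman \cite{EO} then showed that the exact ones determine the limits of divisors along smoothings of $X$ with regular total space.

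To deal with all smoothings, Esteves, Nigro and Rizzo \cite{ENR} introduced level-$\delta$ limit linear series. Such a series $\g$, of rank $r$ and degree $d$, defines a subscheme $\IP(\g)$ of the symmetric product $X^{(d)}$. Their main theorem says that $\g$ is exact if and only if $\IP(\g)$ has bivariate Hilbert polynomial $\binom{p+q+r}{r}$, and that $\IP(\g)$ is then connected and Cohen--Macaulay of pure dimension $r$. It also compares different levels, and it implies that $\IP(\g)$ is the limit of the spaces of divisors when $\g$ comes from a smoothing; see \cite{ENR}, Prop.~5.4 and Thms.~5.5 and 5.6.

For exact series, the proof in \cite{ENR} refers to that of \cite{EO}, Thm.~4.3. There each irreducible component is identified with a determinantal variety, is Cohen--Macaulay by the theory of such varieties, and has its Hilbert polynomial computed. The components are then glued one at a time along their scheme-theoretic intersections, and the pieces of smaller dimension are shown to be redundant. The converse is obtained in \cite{ENR} separately, by enlarging a nonexact sequence of vector spaces to an exact one and comparing components.

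There are more general results nearby. Degenerations of the diagonal are reduced and Cohen--Macaulay by Brion \cite{Br} and by Cartwright and Sturmfels \cite{CS}, Thm.~2.1 and Cor.~2.6, who use generic initial ideals and a shelling. De Le\'on, Esteves and Vital \cite{DEV} recently computed the Hilbert polynomial of linked projective spaces, which play the role of $\IP(\g)$ for more components, by means of Mustafin varieties and polymatroidal tilings.

Our goal is to prove the theorem with none of these tools, and without determining the components or their intersections. We attach to any series, exact or not, weights $w_0\le\dots\le w_r$ in $\frac12\ZZ$, which are all integers precisely when the series is exact. In suitable coordinates on $\IP^r\times\IP^r$, for $j<l$, the product $x_jy_l$ equals $x_ly_j$ on $\IP(\g)$ if $w_j=w_l$, and vanishes otherwise. This rule sorts every monomial, and the nonzero sorted monomials form a basis of the coordinate ring. Both directions of the criterion for exactness can be read off from that basis. Modulo $r+2$ explicit linear forms the same rule kills all quadrics, and the Cohen--Macaulay property follows by counting. This is Proposition~\ref{main}, from which we deduce Theorems~\ref{divisors} and~\ref{limit}.

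The ingredients have precedents. For exact series, our coordinates are those of \cite{Oss}, Lemma~A.12, and \cite{EO}, Lemma~2.3. Chains of linear relations are the subject of Neretin's theory of hinges \cite{Ne}; see also \cite{Th}, and \cite{ENR2} for the link with limit linear series. Our Lemma~\ref{flags} is Goursat's lemma applied along such a chain, and the half-integral weights take the place of the spaces inserted in \cite{ENR}, Lemma~5.3. Sorting monomials and cutting by differences along diagonals are classical devices for generic determinantal rings; see \cite{BV} for that theory. A related count of monomials appears, for a single component, in \cite{EO}, Lemma~4.4. What we add is the direct use of these devices on the whole reducible scheme, with no exactness assumption. The deduction of Theorem~\ref{limit} follows \cite{EO}, Thm.~5.2.

Sections~\ref{twists} and~\ref{lls} contain the definitions and the one lemma we need. In Section~\ref{forget} that lemma also recovers the other principal result of \cite{ENR}, the description of the forgetful maps, with a shorter dimension formula. That description is not used in Section~\ref{div}, where the main theorem is proved. From \cite{ENR} we take only the definitions.

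\section{Twists}\label{twists}

Throughout, $k$ is an algebraically closed field, and $X$ is the union of two smooth connected projective curves $Y$ and $Z$ over $k$ meeting in a single node $P$. Fix integers $d,r\ge0$ and $\delta\ge1$, and formal parameters $\xi$ of $Y$ and $\zeta$ of $Z$ at $P$.

Let $I$ be an invertible sheaf on $X$ of degree $d$ on $Y$ and $0$ on $Z$, trivialized near $P$. (As in \cite{ENR}, this choice of degrees only fixes the origin of the indices below.) A rational section of $I$ is a pair $(a,b)$, with $a$ on $Y$ and $b$ on $Z$. For $i\in\ZZ$, the \emph{twist} $I^{(i)}$ is the sheaf of those pairs, regular away from $P$, such that
\[
\ord_Pa\ge i/\delta,\qquad \ord_Pb\ge -i/\delta,
\]
and such that, if $\delta\mid i$, the coefficient of $\xi^{i/\delta}$ in $a$ equals that of $\zeta^{-i/\delta}$ in $b$. Together with the maps
\[
\varphi^i\colon I^{(i)}\to I^{(i+1)},\ (a,b)\mapsto(0,b),
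\qquad
\varphi_i\colon I^{(i+1)}\to I^{(i)},\ (a,b)\mapsto(a,0),
\]
these sheaves form the twist $\delta$-sequence of \cite{ENR}, Def.~2.5.

Let $B:=\Spec k[[t]]$, with generic point $\eta$. A \emph{smoothing of singularity degree $\delta$} is a flat projective map $\X\to B$ with special fiber $X$ and smooth generic fiber $X_\eta$, such that $\widehat\cO_{\X,P}\cong k[[t,\xi,\zeta]]/(\xi\zeta-t^\delta)$. Given one, we use these $\xi$ and $\zeta$ as parameters. The surface $\X$ is normal, it is regular away from $P$, and $\dv(t)=Y+Z$. As for any singularity of type $A_{\delta-1}$, the local class group at $P$ is cyclic of order $\delta$; it is generated by $Z$. The Cartier divisor $\delta Z$ has degree $1$ on $Y$. So every invertible sheaf $I_\eta$ of degree $d$ on $X_\eta$ has an invertible extension $\I$ such that $I:=\I|_X$ has degree $d$ on $Y$ and $0$ on $Z$.

The \emph{twist} $\I^{(i)}$ is the sheaf of sections $v$ of $I_\eta$ which, as rational sections of $\I$, satisfy $\ord_Yv\ge0$ and $\ord_Zv\ge i$. Any flat extension of $I_\eta$ with torsion-free special fiber is reflexive, hence isomorphic to one of the $\I^{(i)}$. Starting from it instead of $\I$ would only shift the indices. At $P$, a section $v$ of $\I^{(i)}$ has an expansion
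\[
v=\sum c_{l,m}\,t^l\xi^m=\sum c_{l,m}\,t^{l+m\delta}\zeta^{-m},
\]
where only terms with $l\ge0$ and $l+m\delta\ge i$ occur. Taking the terms with $l=0$, and those with $l+m\delta=i$, we see that
\begin{equation}\label{res}
v\longmapsto\big(v|_Y,\,(t^{-i}v)|_Z\big)
\end{equation}
maps $\I^{(i)}$ onto $I^{(i)}$, with kernel $t\I^{(i)}$. The inclusion $\I^{(i+1)}\subseteq\I^{(i)}$ induces $\varphi_i$, and multiplication by $t$ induces $\varphi^i$.

\section{Limit linear series}\label{lls}

We keep the notation of Section~\ref{twists}. The next two definitions are those of \cite{ENR}, \S3.

\begin{defn}
A \emph{linked sequence} $\fV$ of dimension $r+1$ consists of vector spaces $V^{(i)}$ of dimension $r+1$, for $i\in\ZZ$, and linear maps $h^i\colon V^{(i)}\to V^{(i+1)}$ and $h_i\colon V^{(i+1)}\to V^{(i)}$, such that
\[
h_ih^i=0,\qquad h^ih_i=0,\qquad \Ker h^i\cap\Ker h_{i-1}=0,
\]
with $h_i$ bijective for $i\ll0$ and $h^i$ bijective for $i\gg0$. It is \emph{exact} if $\Ima h_i=\Ker h^i$ and $\Ima h^i=\Ker h_i$ for all $i$.
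\end{defn}

Use the $h_i$ to identify the $V^{(i)}$ for $i\ll0$ with one space $E$, and the $h^i$ to identify those for $i\gg0$ with one space $F$. Composition gives maps $V^{(i)}\to E$ and $V^{(i)}\to F$. Since $h_{j-1}$ is injective on $\Ima h_j\subseteq\Ker h^j$ for all $j$, the first has kernel $\Ker h_{i-1}$. Likewise, the second has kernel $\Ker h^i$. Thus we may and will regard each $V^{(i)}$ as a subspace of $E\oplus F$, equal to $E$ for $i\ll0$ and to $F$ for $i\gg0$, with
\[
h^i(a,b)=(0,b)\quad\text{and}\quad h_i(a,b)=(a,0).
\]

\begin{defn}
A \emph{level-$\delta$ limit linear series} $\g$ of degree $d$ and rank $r$ consists of a sheaf $I$ as in Section~\ref{twists} and subspaces $V^{(i)}\subseteq\Gamma(X,I^{(i)})$ of dimension $r+1$ with $\varphi^i(V^{(i)})\subseteq V^{(i+1)}$ and $\varphi_i(V^{(i+1)})\subseteq V^{(i)}$ for all $i\in\ZZ$.
\end{defn}

For degree reasons, a global section $(a,b)$ of $I^{(i)}$ has $b=0$ if $i<0$, and $a=0$ if $i>d\delta$. So the $V^{(i)}$ form a linked sequence, with
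\[
E=V^{(-1)}\subseteq\Gamma(Y,I|_Y)\quad\text{and}\quad F=V^{(d\delta+1)}\subseteq\Gamma(Z,I|_Z(dP)).
\]
The series is called \emph{exact} if this sequence is.

Given a smoothing and a subspace $V\subseteq\Gamma(X_\eta,I_\eta)$ of dimension $r+1$, the $k[[t]]$-modules $\V^{(i)}:=V\cap\Gamma(\X,\I^{(i)})$ are free of rank $r+1$. Their images $V^{(i)}\cong\V^{(i)}/t\V^{(i)}$ under \eqref{res} form a level-$\delta$ limit linear series, the \emph{limit} of $(I_\eta,V)$. It is exact. Indeed, if $v\in\V^{(i)}$ maps to $(a,0)$ then $v\in\V^{(i+1)}$, and if it maps to $(0,b)$ then $v\in t\V^{(i-1)}$.

For any linked sequence and any $i\in\ZZ$, put
\begin{equation}\label{EF}
E_i:=\pr_EV^{(i)},\quad E_{i+1/2}:=V^{(i)}\cap E,\quad
F_{i-1/2}:=V^{(i)}\cap F,\quad F_i:=\pr_FV^{(i)}.
\end{equation}

\begin{lem}\label{flags}
Formulas \eqref{EF} induce a bijection between linked sequences in $E\oplus F$ and the following data:
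\begin{enumerate}
\item[\rm(a)] filtrations $(E_u)$, decreasing from $E$ to $0$, and $(F_u)$, increasing from $0$ to $F$, indexed by $u\in\frac12\ZZ$, such that $\gr_uE:=E_u/E_{u+1/2}$ and $\gr_uF:=F_u/F_{u-1/2}$ have the same dimension $m_u$;
\item[\rm(b)] an isomorphism $\gr_iE\to\gr_iF$ for each integer $i$.
\end{enumerate}
The sequence is exact if and only if $m_u=0$ for all $u\notin\ZZ$.
\end{lem}

\begin{proof}
The maps $h_i$ and $h^i$ give $E_{i+1}\subseteq E_{i+1/2}$ and $F_i\subseteq F_{i+1/2}$, so \eqref{EF} defines filtrations. Rank and nullity of the two projections give $\dim E_u+\dim F_{u-1/2}=r+1$ for all $u$, whence (a). The projections identify $V^{(i)}/(E_{i+1/2}\oplus F_{i-1/2})$ with both $\gr_iE$ and $\gr_iF$, whence (b). The inverse construction takes for $V^{(i)}$ the preimage in $E_i\oplus F_i$ of the graph of the isomorphism; its dimension is $\sum m_u=r+1$. Finally, $\Ker h^i/\Ima h_i=\gr_{i+1/2}E$ and $\Ker h_i/\Ima h^i=\gr_{i+1/2}F$.
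\end{proof}

We call $m=(m_u)$ the \emph{type} of the sequence. In general, a type is a family of nonnegative integers indexed by $\frac12\ZZ$ with sum $r+1$.

\section{The forgetful maps}\label{forget}

Let $\delta'=c\delta$, with $c$ a positive integer. The sheaf $I^{(i)}$ depends only on $i/\delta$. So a level-$\delta'$ series $\g'=(I;V'^{(i)})$ gives a level-$\delta$ series $\g=\rho_{\delta',\delta}(\g')$, with $V^{(i)}:=V'^{(ci)}$. The two have the same $E$ and $F$, and the filtrations of $\g'$ refine those of $\g$: we have $E_i=E'_{ci}$ and $E_{i+1/2}=E'_{ci+1/2}$, while $F_i=F'_{ci}$ and $F_{i-1/2}=F'_{ci-1/2}$. Hence the types are related by
\begin{equation}\label{types}
m_i=m'_{ci},\qquad m_{i+1/2}=\sum_{ci<u<ci+c}m'_u\qquad(i\in\ZZ).
\end{equation}
In particular, \emph{if $\g$ is exact, then so is $\g'$}. Section~\ref{div} needs nothing more from this section.

Let $G_\delta(m)$ be the stratum of series of type $m$ in the moduli space $G^r_{d,\delta}(X)$ of \cite{ENR}. Its points over a scheme $T$ are the families of series on $X\times T/T$ whose maps $h^i,h_i$ have locally free cokernels of the ranks prescribed by $m$. In \cite{ENR} the strata are indexed by admissible functions $f(i)=(p_i,q_i,m_i)$. These correspond bijectively to types, through $p_i=\sum_{u<i}m_u$ and $q_i=\sum_{u>i}m_u$, and \eqref{types} says that $f(i)=f'(ci)$.

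\begin{thm}\label{fibers}
The preimage of $G_\delta(m)$ under $\rho_{\delta',\delta}$ is the union of the $G_{\delta'}(m')$ for the types $m'$ satisfying \eqref{types}. Each of these surjects onto $G_\delta(m)$, and is an open subscheme of a product of relative Grassmannians over a product of relative flag varieties over $G_\delta(m)$. Its relative dimension is
\[
\sum_{u\notin\ZZ}m_u^2-\sum_{u\notin\ZZ}(m'_u)^2.
\]
\end{thm}

\begin{proof}
The first assertion follows from \eqref{types}. Fix $\g$ of type $m$. Every linked sequence $(V'^{(j)})$ in $E\oplus F$ with $V'^{(ci)}=V^{(i)}$ is a level-$\delta'$ series. Indeed, for $ci<j<ci+c$ we have $V'^{(j)}\subseteq E_{i+1/2}\oplus F_{i+1/2}$, and the $j$th twist of level $\delta'$ is $\Ker\varphi^i\oplus\Ker\varphi_i$.

By Lemma~\ref{flags}, a lift of $\g$ of type $m'$ is therefore given by two choices. First, for each $i$, we choose a flag in $\gr_{i+1/2}E$ and one in $\gr_{i+1/2}F$, with quotients $\gr'_uE$ and $\gr'_uF$ of dimension $m'_u$ for $ci<u<ci+c$. Second, for each integer $j$ not divisible by $c$, we choose an isomorphism $\gr'_jE\to\gr'_jF$. The graphs of these isomorphisms form a nonempty open subset of a Grassmannian. The choices between $ci$ and $ci+c$ contribute
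\begin{equation}\label{count}
2\sum_{u<v}m'_um'_v+\sum_{j\in\ZZ}(m'_j)^2=m_{i+1/2}^2-\sum_{u\notin\ZZ}(m'_u)^2
\end{equation}
to the dimension, where $u,v,j$ lie strictly between $ci$ and $ci+c$.

For a $T$-point of a stratum, the $E_u$ and $F_u$ are subbundles, being kernels and images of the $h^i$ and $h_i$. So the two constructions in Lemma~\ref{flags} apply to $T$-points and commute with base change. Thus the bijection just described is an isomorphism of functors.
\end{proof}

This recovers \cite{ENR}, Thm.~4.1. To compare the formulas, note that the three inner sums displayed there are, with indices as in \eqref{count},
\[
\sum_{u<v}m'_um'_v-\sum_jm'_{j-1/2}m'_j,\qquad
\sum_{u<v}m'_um'_v-\sum_jm'_jm'_{j+1/2},\qquad
\sum_jm'_j(m'_{j-1/2}+m'_j+m'_{j+1/2}),
\]
and they add up to \eqref{count}. If $m$ is exact, then $m'$ is unique and there is nothing to choose, so $G_{\delta'}(m')\cong G_\delta(m)$. If $c>1$, every series has an exact lift: take $m'_{ci}=m_i$ and $m'_{ci+1}=m_{i+1/2}$.

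\section{Limits of divisors}\label{div}

Let $\fV$ be a linked sequence. Let $\IP(\fV_i)\subseteq\IP(E)\times\IP(F)$ be the closure of the set of points $([a],[b])$ with $(a,b)\in V^{(i)}$, $a\ne0$ and $b\ne0$. It is irreducible or empty, and empty for $|i|\gg0$. Let $\IP(\fV)$ be the union of the $\IP(\fV_i)$, with the reduced structure.

\begin{prop}\label{main}
A linked sequence $\fV$ of dimension $r+1$ is exact if and only if $\IP(\fV)$ has bivariate Hilbert polynomial $\binom{p+q+r}{r}$. In that case $\IP(\fV)$ is connected and Cohen--Macaulay of pure dimension $r$.
\end{prop}

\begin{proof}
Choose bases of the spaces $\gr_uE$ and $\gr_uF$ of Lemma~\ref{flags}, matched by the isomorphisms (b) when $u\in\ZZ$. Lift them to bases $a_0,\dots,a_r$ of $E$ and $b_0,\dots,b_r$ of $F$, numbered so that $a_j$ and $b_j$ come from the index $u=w_j$, with $w_0\le\dots\le w_r$. By the lemma, $\fV$ is exact if and only if all the weights $w_j$ are integers. Also, $V^{(i)}$ has a basis whose $j$th vector is $b_j$, $a_j+b_j$ or $a_j$, according as $w_j<i$, $w_j=i$ or $w_j>i$. Let $x_j$, $y_j$ and $z_j$ be the coordinates on $E$, $F$ and $V^{(i)}$ given by these bases. Then
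\begin{equation}\label{xyz}
x_j|_{V^{(i)}}=\begin{cases}z_j&\text{if }w_j\ge i,\\0&\text{otherwise,}\end{cases}
\qquad
y_j|_{V^{(i)}}=\begin{cases}z_j&\text{if }w_j\le i,\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $R=\bigoplus R_{p,q}$, where $R_{p,q}$ is the space of forms of bidegree $(p,q)$ in $(x,y)$, modulo those vanishing on every $V^{(i)}$. For $p,q>0$ a form vanishes automatically where $a=0$ or $b=0$, so it is zero in $R$ if and only if it vanishes on $\IP(\fV)$. Thus $R$ is a bihomogeneous coordinate ring of $\IP(\fV)$. By \eqref{xyz}, for $j<l$ we have in $R$
\begin{equation}\label{rule}
x_jy_l=\begin{cases}x_ly_j&\text{if }w_j=w_l,\\0&\text{if }w_j<w_l.\end{cases}
\end{equation}

\smallskip\noindent\emph{The Hilbert polynomial.}
Each use of \eqref{rule} kills a monomial or lowers the sum of its $y$-indices. So $R_{p,q}$ is spanned by the $\binom{p+q+r}{r}$ \emph{sorted} monomials
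\[
y_{j_1}\cdots y_{j_q}\,x_{j_{q+1}}\cdots x_{j_{q+p}},\qquad j_1\le\dots\le j_{q+p}.
\]
By \eqref{xyz}, such a monomial restricts on $V^{(i)}$ to $z_{j_1}\cdots z_{j_{q+p}}$ if
\begin{equation}\label{survive}
w_{j_q}\le i\le w_{j_{q+1}},
\end{equation}
and to zero otherwise. (Omit the left inequality if $q=0$, and the right one if $p=0$.) Those that survive on a given $V^{(i)}$ restrict to distinct monomials in the $z_j$. Hence the sorted monomials for which some integer $i$ satisfies \eqref{survive} form a basis of $R_{p,q}$, and the others are zero.

If all weights are integers, every sorted monomial qualifies, so $\dim R_{p,q}=\binom{p+q+r}{r}$ for all $p,q\ge0$. If some $w_j$ is not an integer, then $y_j^qx_j^p=0$, and so $\dim R_{p,q}<\binom{p+q+r}{r}$, for all $p,q>0$. This proves the first statement.

\smallskip\noindent\emph{The Cohen--Macaulay property.}
Assume $\fV$ exact, and grade $R$ by total degree. Let a polynomial ring $S$ in $r+2$ variables act on $R$ through the linear forms
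\[
y_0,\quad y_1-x_0,\quad\dots,\quad y_r-x_{r-1},\quad x_r.
\]
Put $x_{-1}:=0$. Modulo these forms, for $0\le j\le l<r$, rule \eqref{rule} says that $x_jx_l=x_jy_{l+1}$ is either zero or equal to $x_{l+1}y_j=x_{j-1}x_{l+1}$. Repeating, we reach $x_{-1}$ or $x_r$, so $x_jx_l=0$. The quotient is thus spanned by $1,x_0,\dots,x_{r-1}$, and the graded Nakayama lemma gives a surjection $S\oplus S(-1)^r\to R$. In degree $n$ its source has dimension
\[
\binom{n+r+1}{r+1}+r\binom{n+r}{r+1}=(n+1)\binom{n+r}{r}=\sum_{p+q=n}\dim R_{p,q}.
\]
So the surjection is an isomorphism. Being finite and free over $S$, the ring $R$ is Cohen--Macaulay of pure dimension $r+2$. Now $R[1/x_jy_l]$ is the Laurent polynomial ring in $x_j,y_l$ over the ring of the affine chart $x_jy_l\ne0$ of $\IP(\fV)$. Hence $\IP(\fV)$ is Cohen--Macaulay of pure dimension $r$.

\smallskip\noindent\emph{Connectedness.}
The piece $\IP(\fV_i)$ is nonempty exactly when $w_0\le i\le w_r$. If $w_0=w_r$, there is only one piece. Otherwise, the vectors of $V^{(i)}$ with $z_0z_r\neq0$ and all other coordinates zero give the points
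\[
([z_0a_0+z_ra_r],[b_0]),\qquad([a_r],[b_0])\qquad\text{or}\qquad([a_r],[z_0b_0+z_rb_r]),
\]
according as $i=w_0$, $w_0<i<w_r$ or $i=w_r$. So every piece contains $([a_r],[b_0])$.
\end{proof}

The basis found above gives the Hilbert polynomial in the nonexact case as well. For instance, when $r=1$, the weights $(0,0)$, $(0,1)$, $(0,\frac12)$ and $(\frac12,\frac32)$ give the diagonal of $\IP^1\times\IP^1$, two incident lines, one line and one point. Their polynomials are $p+q+1$, $p+q+1$, $p+1$ and $1$.

We return to the curve $X$. Choose $Q_Y\in Y-P$ and $Q_Z\in Z-P$. On each symmetric product of $X$, let $H_Y$ and $H_Z$ be the Cartier divisors of cycles containing $Q_Y$ and $Q_Z$, respectively. The \emph{bivariate Hilbert polynomial} of a closed subscheme $W\subseteq X^{(d)}$ is $\chi(\cO_W(pH_Y+qH_Z))$. The divisor $H_Y+H_Z$ is ample, as its pullback to $X^d$ is. So \emph{two nested closed subschemes with the same polynomial are equal}.

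Let $\g$ be a level-$\delta$ limit linear series with linked sequence $\fV$. For $s=(a,b)\in V^{(i)}$ with $a\ne0$ and $b\ne0$, put
\[
D(s):=\dv(a)+\dv(b)-dP,
\]
where $a$ and $b$ are viewed as sections of $I|_Y$ and $I|_Z(dP)$. This cycle has degree $d$. It is effective, since these sections vanish at $P$ to orders at least $i/\delta$ and $d-i/\delta$. As in \cite{ENR}, \S5, let $\IP(\g)\subseteq X^{(d)}$ be the closure of the set of all the $D(s)$, with the reduced structure.

Following \cite{EO}, \S3, consider the closed embeddings
\[
\tau\colon X^{(d)}\to X^{(2d)},\ D\mapsto D+dP,\qquad
\sigma\colon Y^{(d)}\times Z^{(d)}\to X^{(2d)},\ (D_1,D_2)\mapsto D_1+D_2.
\]
(They are embeddings in every characteristic. The ring of an affine neighborhood of $P$ has a basis consisting of $1$, functions vanishing on $Y$, and functions vanishing on $Z$. The orbit sums of tensors of basis elements give bases for the rings of the symmetric products, and each basis element on the source of $\tau$ or $\sigma$ is the pullback of one on the target.)

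View $\IP(E)\times\IP(F)$ in $Y^{(d)}\times Z^{(d)}$ as a product of linear systems. Then $\tau(\IP(\g))=\sigma(\IP(\fV))$ by definition. Moreover, $\cO(pH_Y+qH_Z)$ pulls back to the sheaf of the same name on $X^{(d)}$, and to $\cO(p,q)$ on $\IP(E)\times\IP(F)$. Thus $\IP(\g)$ and $\IP(\fV)$ are isomorphic and have the same bivariate Hilbert polynomial.

\begin{thm}\label{divisors}
Let $\g$ be a level-$\delta$ limit linear series of degree $d$ and rank $r$ on $X$.
\begin{enumerate}
\item The series $\g$ is exact if and only if $\IP(\g)$ has bivariate Hilbert polynomial $\binom{p+q+r}{r}$. In that case $\IP(\g)$ is connected and Cohen--Macaulay of pure dimension $r$.
\item Suppose $\g=\rho_{\delta',\delta}(\g')$. Then $\IP(\g)\subseteq\IP(\g')$. Moreover, $\g$ is exact if and only if $\g'$ is exact and $\IP(\g)=\IP(\g')$.
\end{enumerate}
\end{thm}

\begin{proof}
Statement 1 is Proposition~\ref{main}. The inclusion in Statement 2 holds because the spaces of $\g$ are among those of $\g'$. If $\g$ is exact, then so is $\g'$ by \eqref{types}. The two nested schemes then have the same Hilbert polynomial, and so are equal. Conversely, if $\g'$ is exact and the schemes are equal, then $\g$ is exact by Statement 1.
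\end{proof}

\begin{thm}\label{limit}
Let $\X\to B$ be a smoothing of $X$ of singularity degree $\delta$. Let $(I_\eta,V)$ be a linear series of degree $d$ and rank $r$ on $X_\eta$, with limit $\g$. Then the schematic closure of $\IP(V)\subseteq X_\eta^{(d)}$ in the relative symmetric product $\X_B^{(d)}$ has special fiber $\IP(\g)$, as a subscheme of $X^{(d)}$.
\end{thm}

\begin{proof}
Let $W$ be that special fiber. By Hensel's lemma, $Q_Y$ and $Q_Z$ extend to sections of $\X\to B$. These extend $H_Y$ and $H_Z$ to Cartier divisors on $\X_B^{(d)}$, each of which induces $\cO(1)$ on $\IP(V)$. The closure is flat over $B$, so $W$ has Hilbert polynomial $\binom{p+q+r}{r}$. So does $\IP(\g)$ by Theorem~\ref{divisors}, because $\g$ is exact. As $\IP(\g)$ is reduced, it remains to show that $W$ contains each $D(s)$.

Lift $s=(a,b)\in V^{(i)}$ to $v\in\V^{(i)}$, and let $\mathcal D\subseteq\X$ be the schematic closure of the divisor of $v$ on $X_\eta$. It is finite and flat of degree $d$ over $B$. It therefore defines a section of $\X_B^{(d)}\to B$ through $[v]\in\IP(V)$, and so the cycle of its special fiber lies in $W$. Since $a$ and $b$ are nonzero, the section $v$ of $\I^{(i)}$ vanishes along neither $Y$ nor $Z$, and thus cuts out $\mathcal D$ on $\X-P$. Hence that cycle agrees with $D(s)$ away from $P$. Both have degree $d$, so they are equal.
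\end{proof}

\end{document}
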